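\documentclass[10pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[round]{natbib}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\e}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\di}{\mathrm{d}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\rF}{\mathscr{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks[4]

\begin{document}

\title{Gaussian and stable limits for fully coupled multi-scale systems with heavy jumps}
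\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the scaling limits of the slow component of a fully coupled multi-dimensional system whose fast component
is driven by a heavy-tailed L\'evy noise. Let the fast drift be dissipative of order $|x|^\kappa$, $\kappa>-1$, let the slow
velocity be centred and of order $|x|^q$, and put $\gamma=q+1-\kappa$. Under regularity and non-degeneracy assumptions, a diffusion
approximation holds on some time scale \emph{if and only if} the $\gamma$-th power of the jump size belongs to the domain of attraction
of the normal law. It holds on the classical time scale if and only if the jumps have a moment of order $2\gamma$.
For regularly varying tails of index $\alpha<2\gamma$, $\alpha\neq\gamma$, the limits are jump processes of index $\alpha/\gamma$ whose
jumps are given by a deterministic flow. All these statements come from one limit theorem of L\'evy--Khinchin form.
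The proof rests on sharp gradient estimates for the Poisson equation with a parameter, which require neither global contraction nor
exponential mixing.
\end{abstract}

\section{Introduction}

The aim of this paper is to describe, as $\e\to0$, the long-time behaviour of the slow component $Y$ of the system
\be\label{sys}
\begin{aligned}
\di X_t&=a(X_t,Y_t)\,\di t+\sigma(X_{t-},Y_t)\,\di Z_t, &\quad X_0&=x_0\in\bR^n,\\
\di Y_t&=\e f(X_t,Y_t)\,\di t, & Y_0&=y_0\in\bR^d,
\end{aligned}
\ee
where $Z$ is an $n$-dimensional L\'evy process with L\'evy measure $\nu$. The system is \emph{fully coupled}: every coefficient
depends on both components. A typical example, with $f(x,y)=x$, is a particle with position $Y$ and velocity $X$ whose non-linear
friction and random forcing vary in space.

Our structural assumptions, stated precisely in Section \ref{s:ass}, are as follows:
\begin{itemize}
\item[(i)] the drift $a$ is dissipative and asymptotically homogeneous in $x$ of degree $\kappa>-1$;
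\item[(ii)] the velocity $f$ is asymptotically homogeneous in $x$ of degree $q>0$, and $\gamma:=q+1-\kappa>0$;
\item[(iii)] the small jumps are non-degenerate, and the large jumps have a moment of an order $p$ which satisfies the
\emph{balance condition} $p+\kappa>1$;
\item[(iv)] in the centred problem, $p>\gamma$, the averaged velocity vanishes, and the drift at infinity satisfies a bunching
inequality, which is automatic for $n=1$ and for isotropic friction.
\end{itemize}

After a jump of a large size $r$, the fast component stays at distance of order $r$ for a time of order $r^{1-\kappa}$. Meanwhile the
slow component moves by about $\e r^\gamma$. This suggests that $Y$ obeys the limit theory for sums of independent random vectors
$|z|^{\gamma-1}z$, with $z$ distributed as a large jump. We prove this in a general form (Theorem \ref{t:main}): whenever the
canonical measures of these sums converge, the limit points of $Y$ solve a martingale problem of L\'evy--Khinchin type.
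The main consequence is a \emph{necessary and sufficient} condition for the diffusion approximation (Theorem \ref{t:DA}).
For regularly varying tails of index $\alpha$, the limit is a diffusion if $\alpha\geq2\gamma$ and a jump process if
$\gamma\ne\alpha<2\gamma$ (Theorem \ref{t:RV}).

The problem comes from \cite{KP21}. They proved time-uniform moment bounds for dissipative semimartingales as a tool for fully
coupled systems with heavy jumps, and they predicted for such averaging problems a dichotomy parallel to that between the normal and
the stable domains of attraction. The evidence was the scalar Langevin equation without coupling, for which \cite{EG15} had found the
Gaussian regime and \cite{KP19} the non-Gaussian one. We confirm the prediction for \eqref{sys}. Their moment bounds, which
do not need $X$ to be Markovian, are used throughout the proof.

For Brownian noise, the diffusion approximation of fully coupled systems is due to \cite{PV1,PV2,PV3}; see \cite{RX21} for
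irregular coefficients. Weakly ergodic Markov perturbations, including L\'evy driven ones, were studied by \cite{VK14}.
For stable noise, \cite{SXX22} and \cite{Yin25} obtained averaging principles with rates. They assume a globally
contracting fast drift, and the fast noise leaves no fluctuation term in their limits.

The results on the dichotomy itself that we know of concern additive functionals of an autonomous process.
The closest one is by \cite{ZLW26}. They take $n=d=1$, $a=-|x|^\kappa\sgn x$ with $\kappa>0$, $f=x^q$ with odd $q$, and an additive symmetric
$\alpha$-stable noise with $\alpha\in(1,2)$, and they find the stable regime, the Gaussian regime, and a logarithmic correction at $\alpha=2\gamma$.
\cite{Yin26} treats multiplicative stable noise for $f=a$ and a strongly contracting Lipschitz drift; his limit has a L\'evy measure
averaged over the invariant law, as ours does. For Markov chains and scalar diffusions see \cite{JKO09} and \cite{Bet21}.

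The description of a limiting jump as the response of a deterministic flow is taken from \cite{KP19}. For deterministic
systems without feedback on the fast variable, \cite{CFKM20} and \cite{CKM24} showed that the limiting jumps depend on the shape of
the excursions and need not be of Marcus type. For linear friction that depends on the state, see also the small mass limits in
\cite{WLD21} and \cite{LJW26}.

Full coupling causes two difficulties. First, the solution of the Poisson equation has to be differentiated in the slow variable.
No power of $|x|$ may be lost in this estimate, since the excursions that matter reach the scale at which the corrector is of order one.
Second, $Y$ moves by a macroscopic amount during such an excursion and thereby changes the excursion itself.
We resolve the first difficulty by a Lyapunov function for the derivative flow, in the spirit of \cite{Li94}, and a splitting of the
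small jumps, in the spirit of \cite{Num84}. For the second one we use the perturbed test functions of \cite{PSV77}, with a
second corrector built from the non-linear flow at infinity.

Section \ref{s:set} contains the assumptions, the results, an example and a discussion of their scope. Section \ref{s:pre} collects
auxiliary estimates. Theorems \ref{t:P}, \ref{t:main}, \ref{t:DA} and \ref{t:RV} are proved in Sections \ref{s:P}, \ref{s:main},
\ref{s:DA} and \ref{s:RV}. The proofs of the auxiliary estimates and two technical lemmas are given in the appendices.

\section{Setting and main results}\label{s:set}

\noindent\textbf{Notation.}
We write $\jb x=(1+|x|^2)^{1/2}$, $\bS$ for the unit sphere in $\bR^n$, $\bI_A$ for an indicator, and $\bar\nu(r)=\nu(|z|>r)$.
Constants $C,c>0$ may change from line to line and never depend on $\e$. The space $S^r$ consists of the $C^1$ functions $g$ on
$\bR^n\times\bR^d$, with scalar, vector or matrix values, such that
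\[
\|g\|_r=\sup_{x,y}\,\jb x^{-r}\big(|g|+\jb x|\nabla_xg|+|\nabla_yg|\big)<\infty.
\]
We say that $g\in S^r$ has the \emph{principal part} $g_\infty$ if $\lambda^{-r}g(\lambda x,y)\to g_\infty(x,y)$ as $\lambda\to\infty$,
together with the first derivatives, uniformly on $\{1\le|x|\le2\}\times\bR^d$. Then $g_\infty$ is homogeneous in $x\neq0$ of degree $r$.
The spaces $C$ and $D$ of $\bR^d$-valued paths on $[0,\infty)$ carry the locally uniform and the $J_1$ topology.

\subsection{Setting and assumptions}\label{s:ass}

The following \emph{assumptions} \textbf{A} are in force throughout the paper. The Gaussian part of $Z$ is arbitrary.

\smallskip\noindent
\textbf{A}$_{a,\kappa}$ (dissipativity): $a\in S^\kappa$ for some $\kappa>-1$, and $a$ has a principal part with
$x\cdot a_\infty(x,y)\le-\beta|x|^{1+\kappa}$, $\beta>0$.

\smallskip\noindent
\textbf{A}$_{\sigma}$ (the noise coefficient): $\sigma$ and $\sigma^{-1}$ belong to $S^0$. The first derivatives of $a$ and $\sigma$ are
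locally H\"older continuous.

\smallskip\noindent
\textbf{A}$_{f,q}$ (the slow velocity): $f\in S^q$ for some $q>0$, $f$ has a principal part, and $\gamma=q+1-\kappa>0$.

\smallskip\noindent
\textbf{A}$_{\nu,\le1}$ (small jumps): $\nu(\di z)\ge k_0(|z|)\,\di z$, where $k_0\geq 0$ is non-increasing and
$\int_{|z|\le1}k_0(|z|)\,\di z=\infty$.

\smallskip\noindent
\textbf{A}$_{\nu,p}$ (large jumps and balance): $\int_{|z|>1}|z|^p\,\nu(\di z)<\infty$ for some $p>0$ with $p+\kappa>1$.
If $\kappa\le0$, then in addition $\E Z_1=0$.

\smallskip
Under \textbf{A}, the system \eqref{sys} has a unique global solution. For $\e=0$ and $y_0=y$ we call $X$ the \emph{frozen process}.
It has a unique invariant law $\pi_y$, and we put $\bar g(y)=\int g(x,y)\,\pi_y(\di x)$. If $p\ge\gamma$, this integral converges for
all $g\in S^q$. These facts are established in Section \ref{s:pre}.

For the centred problem we need the further \emph{assumptions} \textbf{B}.

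\smallskip\noindent
\textbf{B}$_\nu$: $p>\gamma$. Moreover, either $p+q>1$, or $\nu(\di z)\le C|z|^{-n-p}\,\di z$ on $\{|z|>1\}$.

\smallskip\noindent
\textbf{B}$_f$ (centring): $\bar f\equiv0$.

\smallskip\noindent
\textbf{B}$_a$ (bunching): there is $\beta'>0$ such that
\be\label{bunch}
v\cdot\nabla_xa_\infty(\omega,y)v+(\gamma-1)\,\omega\cdot a_\infty(\omega,y)\le-\beta',\qquad \omega,v\in\bS,\ y\in\bR^d.
\ee

\begin{rem}\label{r:B}
For $n=1$ the left hand side of \eqref{bunch} equals $q\,\omega a_\infty(\omega,y)$, so \textbf{B}$_a$ always holds. For the isotropic
friction $a_\infty=-\mathfrak g(y)|x|^{\kappa-1}x$ it is at most $-(q\wedge\gamma)\mathfrak g(y)$. The inequality also holds for every monotone
$a_\infty$ if $\gamma>1$, and for every $a_\infty$ if $\gamma$ is large. No contraction is required on bounded sets.
\end{rem}

Consider the system at infinity
\be\label{ode}
\dot x_t=a_\infty(x_t,y_t),\qquad \dot y_t=f_\infty(x_t,y_t),
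\ee
started at $(x,y)$ with $x\ne0$, and its frozen version, in which $y_t\equiv y$. For both of them
$\frac{\di}{\di t}|x_t|^\gamma\le-\gamma\beta|x_t|^q$. Hence $x_t\to0$ as $t$ increases to some $t_*\le\infty$, and
$\int_0^{t_*}|x_t|^q\,\di t\le C|x|^\gamma$. We define the \emph{response map} and its linearization by
\[
\Phi(x,y)=\lim_{t\uparrow t_*}y_t\quad\text{along \eqref{ode}},\qquad
u_\infty(x,y)=\int_0^{t_*}f_\infty(x_t,y)\,\di t\quad\text{along the frozen flow},
\]
and put $\Phi(0,y)=y$, $u_\infty(0,y)=0$. The function $u_\infty$ is homogeneous of degree $\gamma$, and
\be\label{Phi}
|\Phi(x,y)-y|+|u_\infty(x,y)|\le C|x|^\gamma.
\ee
Throughout, $R=R_\e=\e^{-1/\gamma}$. By homogeneity, replacing $f_\infty$ by $\e f_\infty$ in \eqref{ode} changes the end point to $\Phi(x/R,y)$.

\subsection{Main results I: the Poisson equation and the general limit theorem}

\begin{thm}\label{t:P}
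Let \emph{\textbf{A}} and \emph{\textbf{B}} hold. For every $g\in S^q$ there is $u\in S^\gamma$ such that, for the frozen process with any
$y$ and any initial point,
\[
u(X_t,y)+\int_0^t\big(g(X_s,y)-\bar g(y)\big)\,\di s
\]
is a local martingale. Moreover $\bar g\in C^1$ and $\|u\|_\gamma+\sup(|\bar g|+|\nabla\bar g|)\le C\|g\|_q$. For $g=f$ one has
$\lambda^{-\gamma}u(\lambda x,y)\to u_\infty(x,y)$ as $\lambda\to\infty$, together with the first derivatives, locally uniformly on
$\{x\ne0\}\times\bR^d$.
\end{thm}

From now on $u$ is the solution for $g=f$. We also put
$\hat u_\infty(x,y)=\int_0^{t_*}\big((f_\infty\cdot\nabla_y)u_\infty\big)(x_t,y)\,\di t$, along the frozen flow.

The limit theorem has an \emph{order} $j\in\{1,2\}$: $j=1$ for the general problem and $j=2$ for the centred one. Put
\[
\ell=j\gamma,\qquad m_j(r)=r^{(j-1)\gamma}(1\wedge r^\gamma).
\]
Given a time scale $T=T_\e$, let $M_\e$ be the image of $T\,m_j(|z|/R)\,\bI_{|z|>1}\,\nu(\di z)$ under the map $z\mapsto(|z|/R,z/|z|)$.
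It is a finite measure on $[0,\infty)\times\bS$, a version of the canonical measure of \citet[Chapter XVII]{Fel71}.
For $\phi\in C_c^\infty(\bR^d)$ define
\begin{align}
h(x,y)&=\begin{cases}f\cdot\nabla\phi,&j=1,\\ f\cdot\nabla_y(u\cdot\nabla\phi),&j=2,\end{cases}\label{h}\\
H_\phi(x,y)&=\phi(\Phi(x,y))-\phi(y)-(j-1)\,u_\infty(x,y)\cdot\nabla\phi(y),\label{H}
\end{align}
and $\Psi_\phi(r,z,y)=H_\phi(rz,y)/m_j(r)$ for $r>0$, $z\ne0$. We shall see that $\Psi_\phi$ extends continuously to $r=0$, with
\be\label{Psi0}
\Psi_\phi(0,z,y)=\begin{cases}u_\infty(z,y)\cdot\nabla\phi(y),&j=1,\\
\hat u_\infty(z,y)\cdot\nabla\phi(y)+\frac12u_\infty(z,y)\cdot\nabla^2\phi(y)u_\infty(z,y),&j=2.\end{cases}
\ee
The paths of $Y$ are continuous, so they cannot converge in $D$ to a jump process. We therefore also consider
\[
\hat Y_t=\Phi(X_t/R,Y_t),
\]
the point at which the current excursion would leave $Y$ if the noise were switched off.

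\begin{thm}\label{t:main}
Let $j=1$ and \emph{\textbf{A}} hold, or let $j=2$ and \emph{\textbf{A}}, \emph{\textbf{B}} hold. Let $\e\to0$ along a sequence, and assume one of the following.
\begin{itemize}
\item[\emph{(F)}] $\int_{|z|>1}|z|^\ell\,\nu(\di z)<\infty$ and $T=\e^{-j}$. In this case put $\cG\phi=\bar h$.
\item[\emph{(H)}] $T\to\infty$, $\e^jT\to0$, and $M_\e$ converges weakly to a finite measure $M$ on $[0,\infty)\times\bS$. In this case put
\be\label{G}
\cG\phi(y)=\iint\Psi_\phi\big(r,\sigma(x,y)\omega,y\big)\,M(\di r,\di\omega)\,\pi_y(\di x).
\ee
\end{itemize}
Then the processes $(\hat Y_{Tt})_{t\geq0}$ are tight in $D$, and every limit point $\bar Y$ solves the martingale problem for
$(\cG,C_c^\infty)$ with $\bar Y_0=y_0$. Along the corresponding subsequence, the finite-dimensional distributions of $(Y_{Tt})_{t\geq0}$
converge to those of $\bar Y$. In the case \emph{(F)}, and in the case \emph{(H)} with $M$ concentrated on $\{r=0\}$,
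the processes $(Y_{Tt})_{t\geq0}$ converge to $\bar Y$ weakly in $C$ along this subsequence.
\end{thm}

The case (F) with $j=1$ is the averaging principle $\dot y=\bar f(y)$. In the case (H) with $j=2$, the mass of $M$ at $r=0$ produces a
diffusion, and the rest of $M$ produces jumps. Neither regular variation nor symmetry is assumed.

\subsection{Main results II: the domain of the diffusion approximation}

We call $(T_\e)$ a \emph{diffusive time scale} if the processes $(Y_{T_\e t})_{t\ge0}$ are tight in $C$ along every sequence $\e\to0$, and
none of their limit points is almost surely constant. Put
\[
U(r)=1+\int_{|z|>1}(|z|\wedge r)^{2\gamma}\,\nu(\di z),\qquad r\ge1.
\]

\begin{thm}\label{t:DA}
Let \emph{\textbf{A}} and \emph{\textbf{B}} hold, and let $u_\infty(x,y_0)\ne0$ for all $x\ne0$.
\begin{itemize}
\item[(i)] A diffusive time scale exists if and only if
\be\label{DAN}
\lim_{r\to\infty}\frac{r^{2\gamma}\,\bar\nu(r)}{U(r)}=0.
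\ee
In that case $\e^{-2}/U(R_\e)$ is such a scale, and every other one differs from it by a factor bounded away from $0$ and $\infty$ as $\e\to0$.
In particular, $\e^{-2}$ is a diffusive time scale if and only if $\int_{|z|>1}|z|^{2\gamma}\,\nu(\di z)<\infty$.
\item[(ii)] Under \eqref{DAN}, every limit point solves the martingale problem for $\mathbf b\cdot\nabla+\frac12\operatorname{Trace}(\Sigma\nabla^2)$,
with the following bounded continuous coefficients. If $U(\infty)<\infty$ and $T=\e^{-2}$, then
\be\label{coefF}
\mathbf b=\overline{(f\cdot\nabla_y)u},\qquad\Sigma=\overline{f\otimes u+u\otimes f},
\ee
and $e\cdot\Sigma(y)e>0$ unless $e\cdot f(\cdot,y)\equiv0$. If $U(\infty)=\infty$ and $T=\e^{-2}/U(R)$, then
\be\label{coefH}
\mathbf b(y)=\iint\hat u_\infty(\sigma(x,y)\omega,y)\,\vartheta(\di\omega)\pi_y(\di x),\qquad
\Sigma(y)=\iint u_\infty(\sigma(x,y)\omega,y)^{\otimes2}\,\vartheta(\di\omega)\pi_y(\di x),
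\ee
where $\vartheta$ is a limit point of the laws of $z/|z|$ under the normalized measures $|z|^{2\gamma}\bI_{1<|z|\le R}\,\nu(\di z)$.
\end{itemize}
\end{thm}

Condition \eqref{DAN} is the classical criterion for $|z|^\gamma$, with $z$ a large jump, to belong to the domain of attraction of the normal
law; see \citet[Section XVII.5]{Fel71}. Suppose that $\Sigma$ is everywhere positive definite and, in the case \eqref{coefH}, that $\vartheta$ is unique.
Then the martingale problem is well posed by \citet[Theorem 7.2.1]{SV79}, and the whole family $(Y_{Tt})$ converges in $C$.

\subsection{Main results III: regularly varying tails}

Assume that $\bar\nu$ is regularly varying with index $-\alpha$, and that the law of $z/|z|$ under the normalized restriction of $\nu$ to
$\{|z|>r\}$ converges to some $\vartheta$ as $r\to\infty$. If $\alpha\ge2\gamma$, then \eqref{DAN} holds by Karamata's theorem.
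The next theorem treats smaller $\alpha$. Let $\mu$ be the measure $\alpha r^{-1-\alpha}\,\di r\,\vartheta(\di\omega)$ on $\bR^n\setminus\{0\}$, $z=r\omega$.

\begin{thm}\label{t:RV}
Let $(j-1)\gamma<\alpha<j\gamma$ and $T=1/\bar\nu(R)$. Let \emph{\textbf{A}} hold, and also \emph{\textbf{B}} if $j=2$.
Then the conclusion of Theorem \ref{t:main} holds with
\be\label{Gst}
\cG\phi(y)=\iint\Big[\phi\big(\Phi(\sigma(x,y)z,y)\big)-\phi(y)-(j-1)\,u_\infty(\sigma(x,y)z,y)\cdot\nabla\phi(y)\Big]\mu(\di z)\,\pi_y(\di x).
\ee
The martingale problem is well posed, so that the whole family converges, in each of the following cases:
\begin{itemize}
\item[(a)] $j=1$, \eqref{bunch} holds, and $\sigma$ does not depend on $x$;
\item[(b)] $j=2$, $\nabla_yu_\infty$ is Lipschitz on $\bS\times\bR^d$, and either $\sigma$ does not depend on $x$ or $\vartheta$ is uniform.
\end{itemize}
\end{thm}

\subsection{Example: a Langevin particle in an inhomogeneous medium}

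Let $n=d=1$, $f(x,y)=x$, $a(x,y)=-\mathfrak g(y)\jb x^{\kappa-1}x$ and $\sigma=\sigma(y)$, where $\mathfrak g,\sigma\in C_b^2$ are positive and
bounded away from zero. Let $Z$ be symmetric $\alpha$-stable with $\nu(\di z)=|z|^{-1-\alpha}\di z$, and let $1-\alpha<\kappa<2$.
Then $\gamma=2-\kappa$. Assumptions \textbf{A} hold, and \textbf{B} hold if $\alpha>\gamma$, the centring being due to symmetry.
With $\mathfrak G(y)=\int_0^y\mathfrak g$, the system \eqref{ode} gives
\[
\mathfrak G(\Phi(x,y))=\mathfrak G(y)+\gamma^{-1}|x|^\gamma\sgn x.
\]
For $\alpha+2\kappa>4$ the limit on the time scale $\e^{-2}$ is the diffusion \eqref{coefF}. In the other cases,
\begin{align*}
\di\mathfrak G(\bar Y_t)&=\sqrt{2/\gamma^3}\,\sigma(\bar Y_t)^\gamma\,\di W_t, & T&=\e^{-2}/\ln(1/\e), &&\text{if }\alpha+2\kappa=4,\\
\di\mathfrak G(\bar Y_t)&=\sigma(\bar Y_{t-})^\gamma\,\di S_t, & T&=\e^{-\alpha/\gamma}, &&\text{if }\alpha+2\kappa<4,\ \alpha\ne\gamma.
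\end{align*}
Here $W$ is a standard Brownian motion and $S$ is a symmetric $\alpha/\gamma$-stable process. Thus the friction enters through a change of
variables, as in the Marcus calculus, while the noise amplitude enters in the It\^o sense. For $\mathfrak g=\sigma=1$ the constant in the first line
agrees with that of \cite{ZLW26}.

A planar example is a charged particle in a magnetic field: $f=x$ and $a=-\mathfrak g(y)x+\mathfrak b(y)x^\perp$, with $\mathfrak b\in C_b^2$,
$\sigma\in S^0$ as in \textbf{A}$_\sigma$ and even in $x$, and an isotropic $\alpha$-stable noise, $1<\alpha<2$. Theorem \ref{t:RV}(b) applies, and the limit jumps to the
end points of damped spirals in the inhomogeneous field.

\subsection{Optimality and limitations}

The growth exponent $\gamma$ in Theorem \ref{t:P} is attained whenever $u_\infty\not\equiv0$. By Theorem \ref{t:DA}, the moment of order $2\gamma$ in
the case (F) with $j=2$ cannot be weakened. If $f$ grows too slowly for \textbf{A}$_{f,q}$ or \textbf{B}$_a$ to hold, one may increase $q$. Then $f_\infty=0$,
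and the case (F) still applies, at the price of more moments.

Several cases are left open. We do not treat $\kappa=-1$, noises that violate \textbf{A}$_{\nu,\le1}$, or non-Gaussian limits for bounded $f$. For
$\alpha=\gamma$, Theorem \ref{t:main} with $j=1$ gives the leading deterministic motion, but not the fluctuations around it. We do not know how far
\eqref{bunch} can be relaxed. Outside the well-posed cases listed above, we obtain convergence along subsequences only.

\section{Preamble: auxiliary estimates}\label{s:pre}

In this section $\e\in[0,1]$, and the constants do not depend on $y_0$. Put $p_0=p\wedge1$ if $\kappa>0$ and $p_0=p\wedge2$ if $\kappa\le0$. Then
$\eta_0:=p_0+\kappa-1>0$. Fix a small $\delta_0\in(0,1)$, depending only on $\|\sigma\|_0$, with $\delta_0\sup|\sigma|\le1/4$, and put $\varrho(x)=\delta_0\jb x$. Then
\be\label{near}
\tfrac34\jb x\le\jb{x+\sigma z}\le\tfrac54\jb x\quad\text{if }|z|\le\varrho(x),\qquad\jb{x+\sigma z}\le C|z|\quad\text{if }|z|>\varrho(x).
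\ee
For $\varrho\ge\delta_0$ write $Z_t=b_\varrho t+Z^\varrho_t+\sum_{s\le t}\Delta Z_s\bI_{|\Delta Z_s|>\varrho}$, where $Z^\varrho$ is a martingale with jumps
bounded by $\varrho$. Assumption \textbf{A}$_{\nu,p}$ gives
\be\label{pruitt}
\varrho^{-1}|b_\varrho|+\varrho^{-2}\E|Z_1^\varrho|^2+\bar\nu(\varrho)\le C\varrho^{-p_0};
\ee
for $\kappa\le0$ we have used that $b_\varrho=-\int_{|z|>\varrho}z\,\nu(\di z)$. Let $\mathcal NF$ be the generator of $Z$ applied to $F$ at $z=0$.
Suppose that $F$ is $C^2$ on $\{|z|\le\varrho(x)\}$ and that $\jb x^i|\nabla^iF|\le B$ there for $i=0,1,2$. Then \eqref{pruitt} and Taylor's formula give
\be\label{noise}
\Big|\mathcal NF-\int_{|z|>\varrho(x)}F\,\di\nu\Big|\le CB\jb x^{\kappa-1-\eta_0}.
\ee

Let $\varsigma_L=\inf\{t\colon|X_t|>L\}$ and $U_\ell(L)=1+\int_{|z|>1}(|z|\wedge L)^\ell\,\nu(\di z)$. The lemmas of this section are proved in Appendix \ref{a:aux}.

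\begin{lem}\label{l:occ}
Let $\ell>0$ and $L\ge1\vee|x_0|$. Then
\be\label{occ1}
\E\int_0^{t\wedge\varsigma_L}\jb{X_s}^{\ell+\kappa-1}\di s+L^\ell\,\P(\varsigma_L\le t)\le C\big(\jb{x_0}^\ell+tU_\ell(L)\big).
\ee
There is $K_0$ such that, for $K_0\vee|x_0|\le K\le L/2$,
\begin{multline}\label{occ2}
\E\int_0^{t\wedge\varsigma_L}\jb{X_s}^{\ell+\kappa-1}\bI_{|X_s|\ge2K}\,\di s+L^\ell\,\P(\varsigma_L\le t)\\
\le CK^{-\eta_0}\big(\jb{x_0}^\ell+tU_\ell(L)\big)+Ct\int_{|z|>cK}(|z|\wedge L)^\ell\,\nu(\di z).
\end{multline}
\end{lem}

Since $U_\ell(L)=o(L^\ell)$, the solution of \eqref{sys} does not explode.

We next recall \citet[Theorem 2.8(ii)]{KP21}. Let an It\^o semimartingale have a bounded diffusion characteristic, a bounded variance of
small jumps and a bounded $p$-th moment of large jumps. Let its drift, fully compensated when the large jumps are integrable, be locally
bounded and have radial part at most $-c|X_t|^{\kappa'}$ for large $|X_t|$, where $-1<\kappa'\le1$ and $p+\kappa'>1$. Then
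$\E|X_t|^{p_X}\le C+|X_0|^{p_X}$ for all $t\geq0$ and $0<p_X<p+\kappa'-1$, with $C$ determined by $p_X$ and the constants in these hypotheses.
For our $X$ this drift differs from $a$ by a bounded term, which vanishes if $\kappa\le0$. Taking $\kappa'=\kappa\wedge1$, we get for some $p_X>0$
\be\label{KP}
\sup_{\e\in[0,1]}\ \sup_{t\ge0}\E|X_t|^{p_X}\le C+|x_0|^{p_X}.
\ee

Choose $k\in C_c^\infty(\bR^n)$ supported in $\{|z|\le\delta_0\}$, with $0\le k(z)\le k_0(|z|)$ and $k(0)>0$. By \textbf{A}$_{\nu,\le1}$, the mass
$\Lambda=\int k$ can be made arbitrarily large. Write $Z$ as the sum of a compound Poisson process with L\'evy measure $k(z)\di z$ and an
independent L\'evy process. We call the jumps of the first summand \emph{marked}, and denote their times by $\theta_1<\theta_2<\cdots$.

\begin{lem}\label{l:irr}
There is $r_0\in(0,1]$ with the following property. For each ball $\mathcal D\subset\bR^n$ there is $c>0$ such that the frozen process started at $x\in\mathcal D$ satisfies,
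for all $y$,
\be\label{minor}
\P\big(\theta_1\le1,\ |X_{\theta_1-}-x|\le r_0,\ X_{\theta_1}\in\di x'\big)\ge c\,\bI_{|x'-x|\le r_0}\,\di x'.
\ee
The frozen process has a unique invariant law $\pi_y$. It has full support and depends continuously on $y$, and the family $\{\pi_y\}$ is tight.
If $U_\ell(\infty)<\infty$, then $\jb x^{\ell+\kappa-1}$ is uniformly integrable with respect to $\{\pi_y\}$.
\end{lem}

Given $T$ and $t$, we call $(\tau,\tau',\xi)$ \emph{admissible} if $\tau\le\tau'\le Tt$ are stopping times and $\xi$ is $\rF_\tau$-measurable with $|\xi|\le1$.

\begin{lem}\label{l:avg}
Let $g$ be bounded and continuous, and let $g(x,y)\to0$ as $|y|\to\infty$, uniformly in $x$. If $T\to\infty$ and $\e\to0$ (or $\e=0$), then, uniformly over
admissible triples,
\[
\E\,\xi\,\frac1T\int_\tau^{\tau'}\big(g(X_s,Y_s)-\bar g(Y_s)\big)\,\di s\to0.
\]
\end{lem}

\section{Proof of Theorem \ref{t:P}}\label{s:P}

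In this section $X$ is the frozen process started at $x$. Its derivative $J$ with respect to $(x,y)$ in a direction $(v,w)$, with
$|v|\le\jb x$ and $|w|\le1$, should solve
\be\label{J}
\di J_t=(\nabla_xa\,J_t+\nabla_ya\,w)\,\di t+\big(\nabla_x\sigma[J_{t-}]+\nabla_y\sigma[w]\big)\,\di Z_t,\qquad J_0=v.
\ee
We define $J$ by this linear equation, and denote the generator of $(X,J)$ by $\mathcal L$.

\subsection{A Lyapunov function for the derivative process}

For parameters $r$, $b$ and $A\ge1$ put
\[
W(x,v)=\jb x^rN^b,\qquad N=(A^2+|\xi|^2)^{1/2},\qquad\xi=v/\jb x.
\]

\begin{lem}\label{l:W}
There are $A_0\geq1$, $K_1\ge2$ and $C_0,c_0,\eta_1>0$ such that, for $|r-\gamma|\le\eta_1$, $1\le b\le1+\eta_1$, $A\ge A_0$, $|w|\leq1$ and all $x,v,y$,
\be\label{LW}
\mathcal LW\le\big(C_0\bI_{|x|\le K_1}-2c_0\jb x^{\kappa-1}\big)W.
\ee
\end{lem}

\begin{proof}
\textbf{1. The drift.} Put $\rho=x\cdot a/\jb x^2$. Along the drift, $\dot\xi=\nabla_xa\,\xi-\rho\xi+\nabla_ya\,w/\jb x$ and
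$\frac{\di}{\di t}\ln W=r\rho+b\,\xi\cdot\dot\xi/N^2$. For $(r,b)=(\gamma,1)$ the last expression equals
\be\label{drift}
N^{-2}\Big[\gamma\rho A^2+\xi\cdot\nabla_xa\,\xi+(\gamma-1)\rho|\xi|^2+\xi\cdot\nabla_ya\,w/\jb x\Big].
\ee
By \textbf{A}$_{a,\kappa}$, \eqref{bunch} and $|\xi|/N^2\le1/A$, this is at most $(-5c_0+C/A)\jb x^{\kappa-1}$ for large $|x|$, with some $c_0>0$.
Changing $(r,b)$ adds at most $C\eta_1\jb x^{\kappa-1}$. Hence, for large $A_0$ and small $\eta_1$, the drift contributes at most $-3c_0\jb x^{\kappa-1}W$ for
large $|x|$, and at most $CW$ for bounded $x$.

\textbf{2. The noise.} It contributes $\mathcal NF$, where $F(z)=W(x+\sigma z,v+\Gamma z)$ and $\Gamma=\nabla_x\sigma[v]+\nabla_y\sigma[w]$. Note that $|\Gamma|\le CN$.
For $|z|\le\varrho(x)$, the function $\xi(z)=(v+\Gamma z)/\jb{x+\sigma z}$ satisfies $|\nabla^i\xi(z)|\le CN\jb x^{-i}$, $i=1,2$. As $\delta_0$ is small, this gives $|\xi(z)-\xi|\le N/2$.
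Therefore
\be\label{Fnear}
cW\le F(z)\le CW,\qquad\jb x^i|\nabla^iF(z)|\le CW\quad(i=1,2),\qquad|z|\le\varrho(x).
\ee
By \eqref{noise}, it remains to bound $\int_{|z|>\varrho(x)}F\,\di\nu$ by $CW$ for bounded $x$, and by $o(\jb x^{\kappa-1})W$ as $|x|\to\infty$.

Let $|z|>\varrho(x)$ and $x'=x+\sigma z$. By \eqref{near}, $F(z)\le CN^b|z|^b\jb{x'}^{r-b}$. We take $\eta_1<p-\gamma$, so that $r<p$. If $r\ge b$, or if $|z|\ge C_1\jb x$ with a large $C_1$
(so that $\jb{x'}\ge c|z|$), then $F(z)\le CN^b|z|^r$. Such $z$ contribute at most $CW\jb x^{-p}$, and $-p<\kappa-1$.

In the remaining case $r<b$ and $|z|\asymp\jb x$, so $F(z)\le CW(\jb x/\jb{x'})^{b-r}$. The contribution is at most $CW\jb x^{b-r-p}$. At $(r,b)=(\gamma,1)$ this exponent equals
$\kappa-1-(p+q-1)$, which suffices for small $\eta_1$ if $p+q>1$. If instead $\nu$ has the density bound of \textbf{B}$_\nu$, we integrate over $x'$ and use $b-r<1\le n$.
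The contribution is then at most $CW\jb x^{-p}$.
\end{proof}

\subsection{Killing at the marked jumps}

We remove the positive term in \eqref{LW} by killing. Fix $\chi\in C_c^\infty(\bR^n)$ with $0\le\chi\le1/2$ and $\chi=1/2$ on $\{|x|\le K_1\}$. Put
\[
\Theta_t=\prod_{\theta_i\le t}\big(1-\chi(X_{\theta_i-})\big),\qquad
I_t=-\sum_{\theta_i\le t}\frac{\nabla\chi(X_{\theta_i-})\cdot J_{\theta_i-}}{1-\chi(X_{\theta_i-})},\qquad
N_t=\Big(A_0^2+\delta^2I_t^2+\frac{|J_t|^2}{\jb{X_t}^2}\Big)^{1/2},
\]
where $\delta\in(0,1)$ is chosen below. Thus $\Theta_tI_t$ is the derivative of $\Theta_t$, and $\jb{X_t}^rN_t^b$ is $W(X_t,J_t)$ with the piecewise constant parameter
$A=(A_0^2+\delta^2I_t^2)^{1/2}$.

At a marked jump from $(x,v)$, this parameter changes by at most $C\delta N\bI_{\supp\chi}(x)$. Marked jumps have size at most $\delta_0$, so \eqref{Fnear} applies to them.
Hence the drift of $\Theta_t\jb{X_t}^rN_t^b$ is at most
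\[
\Theta_t\Big[\mathcal LW+\Lambda\big(C_1\delta\,\bI_{\supp\chi}(x)-c_1\chi(x)\big)W\Big],
\]
where $C_1,c_1>0$ do not depend on $k$ and $\delta$. We first choose $k$ so that $c_1\Lambda\ge2C_0$. We then choose $\delta$ so that $C_1\Lambda\delta\le c_0\jb x^{\kappa-1}$ on $\supp\chi$.
By \eqref{LW},
\be\label{super}
\Theta_t\jb{X_t}^rN_t^b+c_0\int_0^t\Theta_s\jb{X_s}^{r+\kappa-1}N_s^b\,\di s
\ee
is a non-negative local supermartingale, hence a supermartingale.

Put $P_t=\Theta_t\jb{X_t}^\gamma N_t$ and $Q_t=\Theta_t\jb{X_t}^qN_t$, and fix $b>1$ close to $1$. We use \eqref{super} for the pairs $(\gamma,1)$, $(b\gamma,b)$ and $(bq+1-\kappa,b)$.
Since $\Theta\le1$, we get
\be\label{PQ}
\E\int_t^\infty Q_s\,\di s\le C\E P_t\le C\jb x^\gamma,\qquad\E P_t^b\le C\jb x^{b\gamma},\qquad\E\int_0^\infty Q_s^b\,\di s\le C\jb x^{bq+1-\kappa}.
\ee
As $q>0$, we have $t\,\E\Theta_t\le\E\int_0^\infty Q_s\,\di s$. So H\"older's inequality and \eqref{super} for $(b\gamma,b)$ give
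\be\label{tail}
\E P_t\le(\E\Theta_t)^{1-1/b}\big(\E\,\Theta_t\jb{X_t}^{b\gamma}N_t^b\big)^{1/b}\to0,\qquad t\to\infty,
\ee
locally uniformly in $x$ and uniformly in $y$.

\begin{lem}\label{l:G}
The operator $Gg(x,y)=\E\int_0^\infty\Theta_t\,g(X_t,y)\,\di t$ is bounded from $S^q$ to $S^\gamma$. The derivative of $Gg$ in the direction $(v,w)$ is
\be\label{dG}
\E\int_0^\infty\Theta_t\big(I_tg+\nabla_xg\cdot J_t+\nabla_yg\cdot w\big)(X_t,y)\,\di t.
\ee
\end{lem}

\begin{proof}
The integrands in $Gg$ and in \eqref{dG} are bounded by $C\|g\|_qQ_t$. By \eqref{PQ}, both expressions are at most $C\|g\|_q\jb x^\gamma$. They are continuous in $(x,y)$:
the integrands are continuous in probability, uniformly integrable on finite time intervals by \eqref{PQ}, and have small tails by \eqref{PQ} and \eqref{tail}.

It remains to justify the differentiation. If the coefficients have bounded H\"older continuous first derivatives and the jumps of $Z$ are bounded, the solution has a version
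which is $C^1$ in $(x,y)$, with derivative \eqref{J}; see \citet[Section 3]{Kun04}. Large jumps are added by interlacing. Take a segment $(x^s,y^s)$, $s\in[0,1]$, of length at most one,
and let $(X^s,J^s)$ be the corresponding processes, with the direction of the segment as $(v,w)$. By truncating the coefficients, we get that $s\mapsto X^s_t$ is $C^1$ up to and including the first time $\zeta_L$ at which
$\sup_s|X^s_t|>L$. For $t\le\zeta_L$,
\[
\sup_s\jb{X^s_t}^\gamma\le\jb{X^0_t}^\gamma+\gamma\int_0^1\jb{X^s_t}^{\gamma-1}|J^s_t|\,\di s.
\]
By \eqref{LW} with $(r,b,A)=(\gamma,1,A_0)$, each $\mathrm e^{-C_0t}W(X^s_t,J^s_t)$ is a supermartingale. Optional stopping gives $L^\gamma\P(\zeta_L\le t)\le C\mathrm e^{C_0t}$, so $\zeta_L\to\infty$ a.s.
Thus $s\mapsto\Theta^s_tg(X^s_t,y^s)$ is a.s.\ $C^1$ for all $t$. By Fubini's theorem, the increment of $Gg$ along the segment is the integral of \eqref{dG}.
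\end{proof}

\subsection{Construction of the solution}

Accept each marked jump with probability $\chi(X_{\theta_i-})$, using independent randomization, and let $\tau$ be the first accepted time. Then
$Gg=\E\int_0^\tau g(X_t,y)\,\di t$, and in particular $\E\tau<\infty$. By the compensation formula, $X_\tau$ has the density
\[
\Pi(x,y,x')=G\big[k_*(\cdot,\cdot,x')\big](x,y),\qquad k_*(x,y,x')=\chi(x)\,\frac{k\big(\sigma(x,y)^{-1}(x'-x)\big)}{|\det\sigma(x,y)|}.
\]
It is supported in a fixed closed ball $\mathcal D$ centred at $0$. The map $x'\mapsto k_*(\cdot,\cdot,x')$ is continuous into $S^q$. So by Lemma \ref{l:G}, the Markov operators $\Pi_y$ on
$C(\mathcal D)$ with kernels $\Pi(\cdot,y,\cdot)$ are $C^1$ in $y$ in the operator norm, with a bounded derivative.

These operators satisfy the Doeblin condition uniformly in $y$. Indeed, by \eqref{minor}, a bounded number of marked jumps leads from any $x\in\mathcal D$ to $\{|x'|\le r_0/4\}$ with
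probability bounded below. Each of these jumps is rejected with probability at least $1/2$. By \eqref{minor} again, the next marked jump starts in $\{|x|\le2\}$, is accepted, and lands in
$\{|x'|\le r_0/4\}$, with a density bounded below.

Consequently $\Pi_y$ has a unique invariant law $\mu_y$, and it is a strict contraction, uniformly in $y$, on $C(\mathcal D)$ modulo constants with the oscillation norm.
On this quotient $(1-\Pi_y)^{-1}$ is bounded and $C^1$ in $y$, with a bounded derivative. So there are unique $w_y\in C(\mathcal D)$ and $c_g(y)$ such that
\be\label{chain}
(1-\Pi_y)w_y=Gg(\cdot,y)-c_g(y)\quad\text{on }\mathcal D,\qquad w_y(0)=0.
\ee
Both are $C^1$ in $y$, and they and their derivatives are bounded by $C\|g\|_q$. Integration against $\mu_y$ gives $c_g(y)=\mu_y(Gg)$.

If $X_0$ has the law $\mu_y$, then so has $X_\tau$. Hence $\E\int_t^{\tau+t}g(X_s,y)\,\di s$ does not depend on $t$ for bounded $g$, which means that the finite measure
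$g\mapsto\mu_y(Gg)$ is invariant for $X$. By Lemma \ref{l:irr}, $\bar g=c_g/c_1$, where $c_1=\mu_y(G1)\ge1/\Lambda$. This proves the assertions about $\bar g$.

Now replace $g$ by $g-\bar g\in S^q$, so that $c_g=0$, and put
\be\label{u}
u=G(g+g_0),\qquad g_0(x,y)=\int_{\mathcal D}k_*(x,y,x')\,w_y(x')\,\di x'.
\ee
The function $g_0$ has compact support in $x$, and $\|g_0\|_q\le C\|g\|_q$. Hence $\|u\|_\gamma\le C\|g\|_q$. By \eqref{chain}, $u(\cdot,y)=w_y$ on $\mathcal D$. Therefore
\[
u(x,y)=\E\Big[\int_0^\tau g(X_s,y)\,\di s+u(X_\tau,y)\Big],\qquad x\in\bR^n.
\]
By the Markov property, $u(X_t,y)+\int_0^tg(X_s,y)\,\di s$ stopped at $\tau$ is a martingale. The same holds between any two successive accepted times, and these times tend to infinity.
So this process is a local martingale.

\subsection{The behaviour at infinity}

Let $g=f$. Then $g+g_0$ has the principal part $f_\infty$. Let $\lambda\to\infty$ and $(x^\lambda,y^\lambda)\to(x,y)$ with $x\ne0$. Start the frozen process at
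$(\lambda x^\lambda,y^\lambda)$ and take the direction $(\lambda v,w)$, with $|v|\le|x|/2$ and $|w|\le1$. Let $(x_t,v_t)$, $t<t_*$, be the frozen flow of \eqref{ode} and its derivative in the direction $(v,w)$.

By \eqref{pruitt} with $\varrho=\lambda$, integrals of uniformly bounded predictable processes against $\lambda^{-1}Z_{\lambda^{1-\kappa}t}$ tend to zero in probability, locally uniformly in $t$.
The rescaled drift and its derivatives converge to those of $a_\infty$. Localization and Gronwall's lemma thus give, for every $t<t_*$,
\[
\sup_{s\le t}\big|\lambda^{-1}(X,J)_{\lambda^{1-\kappa}s}-(x_s,v_s)\big|\to0\quad\text{in probability}.
\]
In particular, $\Theta=1$ and $I=0$ up to the time $\lambda^{1-\kappa}t$ with probability tending to one.

Multiply \eqref{dG}, for the function $g+g_0$, by $\lambda^{-\gamma}$, and split the integral at $\lambda^{1-\kappa}t$. After the change of time, the integrand in the first part is bounded in
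$L^b(\P\otimes\di s)$ by the last estimate in \eqref{PQ}. So the first part converges to
\be\label{dlim}
\int_0^t\big(\nabla_xf_\infty(x_s,y)v_s+\nabla_yf_\infty(x_s,y)w\big)\,\di s.
\ee
By the first two estimates in \eqref{PQ}, the upper limit of the modulus of the second part is at most $C\mathsf p_t$, where $\mathsf p_t=|x_t|^\gamma(A_0^2+|v_t|^2/|x_t|^2)^{1/2}$.

The computation \eqref{drift} for $a_\infty$ gives $\dot{\mathsf p}_t\le-c|x_t|^{\kappa-1}\mathsf p_t$. Moreover $\int_0^{t_*}|x_t|^{\kappa-1}\di t=\infty$, because $\ln|x_t|\to-\infty$.
Hence $\mathsf p_t\to0$, and \eqref{dlim} converges absolutely as $t\uparrow t_*$. Thus the gradient of $\lambda^{-\gamma}u(\lambda\,\cdot,\cdot)$ at $(x^\lambda,y^\lambda)$ has a limit which
depends only on $(x,y)$. The same argument applied to \eqref{u} shows that the function itself converges to $u_\infty(x,y)$. Convergence along all convergent sequences of points is
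locally uniform convergence. So $u_\infty$ is $C^1$ on $\{x\ne0\}$, and the limit of the gradients is its gradient. \hfill$\square$

\section{Proof of Theorem \ref{t:main}}\label{s:main}

Fix $\phi\in C_c^\infty(\bR^d)$ and $t>0$. Note that $R^{-\ell}=\e^j$.

\subsection{The two correctors}

Put $F_0(x,y)=\phi(y)+(j-1)\e\,u(x,y)\cdot\nabla\phi(y)$. For every $L$,
\be\label{first}
F_0(X_s,Y_s)-\e^j\int_0^sh(X,Y)\,\di s',\quad\text{stopped at $\varsigma_L$, is a martingale.}
\ee
For $j=1$ this is the chain rule. For $j=2$ it follows from Lemma \ref{l:ito} and the product rule, since $\nabla\phi(Y)$ is continuous and of finite variation.

The function $h$ is continuous, has compact support in $y$, and $|h|\le C\jb x^{\ell+\kappa-1}$. Let $h_\infty$ be given by \eqref{h} with $f_\infty,u_\infty$ in place of $f,u$. By \textbf{A}$_{f,q}$ and Theorem \ref{t:P},
$h=h_\infty+o(|x|^{\ell+\kappa-1})$ as $|x|\to\infty$, uniformly in $y$.

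Let $\cV=a_\infty\cdot\nabla_x+f_\infty\cdot\nabla_y$. For $j=2$ we have $a_\infty\cdot\nabla_xu_\infty=-f_\infty$. So for both values of $j$,
$\cV\big(\phi+(j-1)u_\infty\cdot\nabla\phi\big)=h_\infty$. Integration along \eqref{ode} gives
\be\label{Hint}
H_\phi(x,y)=\int_0^{t_*}h_\infty(x_t,y_t)\,\di t.
\ee
In the coordinates $s=|x|^\gamma$, $\omega=x/|x|$, the field $\tilde\cV=|x|^{1-\kappa}\cV$ reads
\[
\dot s=\gamma\rho s,\qquad\dot\omega=a_\infty(\omega,y)-\rho\omega,\qquad\dot y=sf_\infty(\omega,y),\qquad\text{where }\rho=\omega\cdot a_\infty(\omega,y)\le-\beta.
\]
It is $C^1$ on $[0,\infty)\times\bS\times\bR^d$, and for $s=0$ it describes the direction of the frozen flow. With $\theta$ denoting the time of this flow, \eqref{Hint} becomes
\be\label{Htilde}
H_\phi=|x|^\ell\tilde H(s,\omega,y),\qquad\tilde H=\int_0^\infty E_\theta\,h_\infty(\omega_\theta,y_\theta)\,\di\theta,\qquad E_\theta=\exp\Big(\ell\int_0^\theta\rho\Big)\le\mathrm e^{-\ell\beta\theta}.
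\ee
The function $\tilde H$ is bounded and continuous up to $s=0$, and for bounded $s$ it has compact support in $y$. The same representation with $f_\infty$ in place of $h_\infty$ shows that $\Phi$ is continuous.

The value of $\tilde H$ at $s=0$ is the integral of $h_\infty$ along the frozen flow. Since $\frac{\di}{\di t}u_\infty=-f_\infty$ along that flow, we obtain \eqref{Psi0}. From \eqref{H}, \eqref{Phi} and \eqref{Htilde},
\be\label{Hbound}
|H_\phi(x,y)|\le Cm_j(|x|).
\ee
So $\Psi_\phi$ is continuous, bounded for bounded $z$, and compactly supported in $y$ for bounded $(r,z)$. Together with Lemma \ref{l:irr}, this shows that $\cG\phi$ is continuous and vanishes at infinity.
In the case (F) the same follows directly from Lemma \ref{l:irr}.

The second corrector is a smooth approximation of $H_\phi$.

\begin{lem}\label{l:H}
For $N\ge1$ and $\eta>0$ there is a continuous function $H$ such that $|H-H_\phi|\le\eta\,m_j(|x|)$ everywhere and, on $\{0<|x|\le2N\}\times\bR^d$, $H$ is smooth and
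\[
|\cV H+h_\infty|\le\eta|x|^{\ell+\kappa-1},\qquad|H|+|x||\nabla_xH|+|x|^2|\nabla_x^2H|+|\nabla_yH|\le C_{\eta,N}|x|^\ell.
\]
\end{lem}

\begin{proof}
Let $h_1\in C_c^1(\bS\times\bR^d)$ be uniformly close to $h_\infty$, and put $\tilde H_1=\int_0^{\theta^*}E_\theta h_1(\omega_\theta,y_\theta)\,\di\theta$ with a large $\theta^*$.
This function is $C^1$ and uniformly close to $\tilde H$, and
\[
(\tilde\cV+\ell\rho)\tilde H_1=E_{\theta^*}h_1(\omega_{\theta^*},y_{\theta^*})-h_1
\]
is uniformly close to $-h_\infty$. On $\{s\le(3N)^\gamma\}$ it has compact support. Approximate it there in the $C^1$ norm by a smooth compactly supported $\tilde H_2$.
Put $H=|x|^\ell\tilde H_2$ for $|x|\le2N$ and $H=H_\phi$ for $|x|\ge3N$, and interpolate in between by a cut-off function. It remains to note that
$\cV(|x|^\ell\tilde H_2)=|x|^{\ell+\kappa-1}(\tilde\cV+\ell\rho)\tilde H_2$.
\end{proof}

\subsection{The main estimate}

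In both cases (F) and (H), for every $N>0$ we have $TR^{-\ell}U_\ell(NR)\le C_N$. In the case (H) this holds because $(r\wedge N)^\ell\le C_Nm_j(r)$.
Hence \eqref{occ1}, and \eqref{occ2} with $L=2K=NR$, give
\begin{gather}
R^{-\ell}\,\E\int_0^{Tt\wedge\varsigma_{NR}}\jb{X_s}^{\ell+\kappa-1}\di s\le C_N,\label{occR}\\
\limsup_{\e\to0}\P(\varsigma_{NR}\le Tt)\le Ct\limsup_{\e\to0}T\bar\nu(cNR)=:\pi(N).\label{exit}
\end{gather}
In the case (H), $\pi(N)\to0$ as $N\to\infty$, by the tightness of $\{M_\e\}$. In the case (F), and in the case (H) with $M$ concentrated on $\{r=0\}$, we have $\pi(N)=0$ for all $N>0$.
Further, by \eqref{Phi} and \eqref{KP},
\be\label{close}
|\hat Y_s-Y_s|\le C\e|X_s|^\gamma\to0\quad\text{in probability, uniformly in }s\ge0.
\ee

\begin{prp}\label{p:key}
Uniformly over admissible triples,
\be\label{key}
\E\,\xi\Big[\phi(\hat Y_{\tau'})-\phi(\hat Y_\tau)-\frac1T\int_\tau^{\tau'}\cG\phi(\hat Y_s)\,\di s\Big]\to0.
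\ee
\end{prp}

\begin{proof}
By \eqref{close} and the uniform continuity of $\cG\phi$, we may replace $\cG\phi(\hat Y_s)$ by $\cG\phi(Y_s)$. Put $\varsigma=\varsigma_{NR}$. The triple
$(\tau\wedge\varsigma,\tau'\wedge\varsigma,\xi\bI_{\tau<\varsigma})$ is admissible, and passing to it changes \eqref{key} by at most $C\pi(N)+o(1)$. So for fixed $N$ we consider only triples with $\tau'\le\varsigma$.

\smallskip\noindent
\textbf{Case (F).} Here $\e^j=1/T$, and we take $N$ small. We have $|F_0(x,y)-\phi(\Phi(x/R,y))|\le C\e\jb x^\gamma$. Bounding the overshoot at $\varsigma$ by the largest jump, we get
\be\label{over}
R^{-\ell}\,\E\sup_{s\le Tt}\jb{X_{s\wedge\varsigma}}^\ell\le CN^\ell+Ct\int_{|z|>NR}|z|^\ell\,\nu(\di z)+o(1)=CN^\ell+o(1).
\ee
So by \eqref{first}, the expression \eqref{key} equals $\E\,\xi\,T^{-1}\int_\tau^{\tau'}\big(h(X,Y)-\bar h(Y)\big)\di s$ up to an error $CN^\gamma+o(1)$.
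Split $h$ into a compactly supported part and a part supported in $\{|x|\ge2K\}$. Lemma \ref{l:avg} applies to the first part. The second part and its average contribute
arbitrarily little for large $K$, by \eqref{occ2} and Lemma \ref{l:irr}. We conclude by letting $N\to0$.

\smallskip\noindent
\textbf{Case (H).} We take $N$ large, $\eta$ small and $H$ from Lemma \ref{l:H}. Let $\psi$ be a smooth non-decreasing function, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Put
\[
H^R(x,y)=\psi(|x|)H(x/R,y),\qquad F=F_0+H^R.
\]

\textbf{1. $F$ is close to $\phi(\Phi)$.} By \eqref{H},
\[
F(x,y)-\phi(\Phi(x/R,y))=(j-1)\e(u-u_\infty)\cdot\nabla\phi+H^R(x,y)-H_\phi(x/R,y).
\]
By Theorem \ref{t:P} and Lemma \ref{l:H}, this is bounded by $C\eta(1+|x|/R)^{(j-1)\gamma}+C_{\eta,N}\e$. For $j=2$ the sum of $(|\Delta Z_s|/R)^\gamma$ over the jumps larger than $R$ in $[0,Tt]$ has
expectation at most $t$ times the mass of $M_\e$. Hence
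\be\label{st1}
\E\sup_{s\le Tt\wedge\varsigma}\big|F(X_s,Y_s)-\phi(\hat Y_s)\big|\le C_N\eta+o(1).
\ee

\textbf{2. The drift of $F$.} The function $H^R$ is smooth on $\{|x|\le2NR\}$ and bounded by $Cm_j(|x|/R)$. By \eqref{first} and It\^o's formula,
$F(X_s,Y_s)-\int_0^s\mathcal D_\e(X,Y)\,\di s'$ stopped at $\varsigma$ is a martingale, where
\[
\mathcal D_\e=\e^jh+\big(a\cdot\nabla_x+\e f\cdot\nabla_y\big)H^R+\mathcal N\big[z\mapsto H^R(x+\sigma z,y)\big].
\]
Let $|x|\le NR$. By homogeneity and $\e R^q=R^{\kappa-1}$, the first two terms sum, for $|x|\ge2$, to
\[
R^{\kappa-1}(h_\infty+\cV H)(x/R,y)+o(1)\,R^{-\ell}|x|^{\ell+\kappa-1}.
\]
Here $o(1)$ refers to $|x|\to\infty$ and is uniform in $y$ and $\e$. The first summand is at most $\eta R^{-\ell}|x|^{\ell+\kappa-1}$ in modulus. For bounded $x$ the two terms are $O(R^{-\ell})$.

To the last term we apply \eqref{noise} with $B=C_{\eta,N}R^{-\ell}\jb x^\ell$. In the remaining integral over $|z|>\varrho(x)$ we replace $H$ by $H_\phi$, and put
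\[
g_\e(x,y)=T\int_{|z|>\varrho(x)}\psi(|x+\sigma z|)\,H_\phi\Big(\frac{x+\sigma z}R,y\Big)\,\nu(\di z).
\]
By \eqref{near}, $m_j(|x+\sigma z|/R)\le Cm_j(|z|/R)$ in this integral, and $T\int_{|z|>\delta_0}m_j(|z|/R)\,\nu(\di z)$ is bounded. So $|g_\e|\le C$ by \eqref{Hbound}, and the replacement costs at most $C\eta$. Altogether
\[
|T\mathcal D_\e-g_\e|\le C\eta+TR^{-\ell}\big(2\eta\jb x^{\ell+\kappa-1}+C_{\eta,N}\big),\qquad|x|\le NR.
\]
By \eqref{occR} and $TR^{-\ell}\to0$,
\be\label{st2}
\E\int_0^{Tt\wedge\varsigma}\big|\mathcal D_\e-T^{-1}g_\e\big|(X_s,Y_s)\,\di s\le C_N\eta+o(1).
\ee

\textbf{3. Averaging.} Put $g(x,y)=\int\Psi_\phi(r,\sigma(x,y)\omega,y)\,M(\di r,\di\omega)$, so that $\bar g=\cG\phi$. We claim that $g_\e\to g$ uniformly on $\{|x|\le K\}\times\bR^d$ for every $K$.
Fix a large $L$. The jumps with $|z|\le L$ contribute $O(TR^{-\ell})\to0$ both to $g_\e$ and to the mass of $M_\e$. The other jumps contribute to $g_\e$ the amount
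\[
\int_{r>L/R}\Psi_\phi\Big(r,\sigma(x,y)\omega+\frac x{rR},y\Big)M_\e(\di r,\di\omega),\qquad\text{where }\frac{|x|}{rR}\le\frac KL.
\]
The function $\Psi_\phi$ is bounded on the relevant set and uniformly continuous there for bounded $r$. So the claim follows from $M_\e\to M$ on letting $L\to\infty$.

As $g_\e$ is bounded, \eqref{KP} allows us to replace $g_\e$ by $g$ in \eqref{st2}. Lemma \ref{l:avg} then replaces $g(X,Y)$ by $\cG\phi(Y)$.
Together with \eqref{st1}, this shows that the upper limit of the modulus of \eqref{key} is at most $C_N\eta+C\pi(N)$. Let $\eta\to0$ and then $N\to\infty$.
\end{proof}

\subsection{Completion of the proof}

Let $\phi_L=\phi_1(\cdot/L)$, where $0\le\phi_1\le1$, $\phi_1=1$ on the unit ball and $\phi_1(y)=0$ for $|y|\ge2$. Then $\sup|\cG\phi_L|\to0$ as $L\to\infty$. Indeed, in the case (F), and in the case (H) with $j=2$,
we have $|\cG\phi|\le C\sup(|\nabla\phi|+|\nabla^2\phi|)$. In the case (H) with $j=1$ we use $|H_{\phi_L}|\le1\wedge(C|x|^\gamma/L)$ and dominated convergence.

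Apply \eqref{key} to $\phi_L$, with $\tau=0$ and with $\tau'$ the minimum of $Tt$ and the exit time of $\hat Y$ from $\{|y|\le2L\}$. Since $\hat Y_0\to y_0$, we get for $L>|y_0|$
\[
\limsup_{\e\to0}\P\Big(\sup_{s\le Tt}|\hat Y_s|>2L\Big)\le t\sup|\cG\phi_L|.
\]
Next apply \eqref{key} to $\phi^2$, and to $\phi$ with $\xi$ proportional to $\phi(\hat Y_\tau)$. For $\tau'-\tau\le T\delta$ this gives
\[
\E\big(\phi(\hat Y_{\tau'})-\phi(\hat Y_\tau)\big)^2\le C_\phi\delta+o(1).
\]
Take for $\phi$ functions which agree with the coordinates on a large ball. Then the criterion of \cite{Ald78} shows that $(\hat Y_{Tt})$ is tight in $D$, and that its limit points have no fixed discontinuities.
As $\cG\phi$ is bounded and continuous, \eqref{key} with deterministic times shows that they solve the martingale problem. The finite-dimensional convergence of $Y$ follows from \eqref{close}.
Finally, if $\pi(N)=0$ for all $N>0$, then $\sup_{s\le Tt}|\hat Y_s-Y_s|\to0$ in probability by \eqref{exit}. Since $Y$ is continuous, it converges in $C$. \hfill$\square$

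\section{Proof of Theorem \ref{t:DA}}\label{s:DA}

Here $j=2$. Put $\lambda(r)=r^{2\gamma}\bar\nu(r)/U(r)$. We have $U(r)=U(1)+2\gamma\int_1^rs^{2\gamma-1}\bar\nu(s)\,\di s$, that is, $rU'/U=2\gamma\lambda$.
If $U(\infty)<\infty$, then \eqref{DAN} holds.

\subsection{Sufficiency}

\textbf{Case I: $U(\infty)=\infty$.} Let \eqref{DAN} hold and $T=R^{2\gamma}/U(R)$. Then $U$ is slowly varying, $T\to\infty$ and $\e^2T\to0$. By Karamata's theorem,
\[
\int_{|z|>s}|z|^\gamma\,\nu(\di z)=s^\gamma\bar\nu(s)+\gamma\int_s^\infty r^{-\gamma-1}\lambda(r)U(r)\,\di r=o\big(s^{-\gamma}U(s)\big).
\]
Hence $M_\e(r>\delta)\to0$ for every $\delta>0$. Moreover $M_\e(r\le1)=1-1/U(R)-\lambda(R)\to1$. So every sequence has a subsequence along which $M_\e\to\delta_0\otimes\vartheta$, where $\delta_0$ here is the unit mass
at $r=0$ and $\vartheta$ is as in the theorem. Theorem \ref{t:main} and \eqref{Psi0} give tightness in $C$ and \eqref{coefH}. As $\Sigma(y_0)\ne0$, the constant path does not solve the martingale problem.

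\smallskip\noindent
\textbf{Case II: $U(\infty)<\infty$.} The case (F) of Theorem \ref{t:main} gives tightness in $C$ and \eqref{coefF}. It remains to prove the assertion about $e\cdot\Sigma e$. It implies that $\Sigma(y_0)\ne0$, since
$u_\infty(\cdot,y_0)\not\equiv0$ forces $f(\cdot,y_0)\not\equiv0$.

Fix $y$ and put $w=e\cdot u(\cdot,y)$, $g=e\cdot f(\cdot,y)$. For the frozen process, $\mathsf M_t=w(X_t)+\int_0^tg(X_s)\,\di s$ is a local martingale. Stopped at $\tau=T\wedge\varsigma_{NR}$, with $T=R^{2\gamma}$, it is square integrable, and
\[
\E\sum_{s\le\tau}\big(\Delta w(X_s)\big)^2\le\E w(X_\tau)^2+2\E\int_0^\tau(wg)(X_s)\,\di s.
\]
Divide by $T$, and let $R\to\infty$ and then $N\to0$. The arguments of the case (F) in Proposition \ref{p:key}, including \eqref{over}, apply to the frozen process. Keeping only the marked jumps on the left, we get
\[
\int\Big(1\wedge\int\big|w(x+\sigma(x,y)z)-w(x)\big|^2k(z)\,\di z\Big)\pi_y(\di x)\le2\int wg\,\di\pi_y=e\cdot\Sigma(y)e.
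\]
If the right hand side vanishes, then $w$ is constant, because $\pi_y$ has full support and $k(0)>0$. Then $\int_0^tg(X_s)\,\di s$ is a continuous local martingale of finite variation, for every initial point. So $g\equiv0$.

\smallskip
Finally, let $T$ and $T'$ be two diffusive time scales. If $T'/T\to0$ along a sequence, then tightness on the scale $T$ makes the limit on the scale $T'$ constant. So any two diffusive time scales are comparable.

\subsection{Necessity}

Let \eqref{DAN} fail, so that $\lambda(s_i)\ge\lambda_0>0$ for some $s_i\to\infty$. Then $U(\infty)=\infty$, $\gamma<p<2\gamma$ and $U(r)=O(r^{2\gamma-p})$. We construct a sequence of scales on which the limit has jumps.
To this end we use P\'olya peaks of $U$; see \citet[Section 2.5]{BGT87} for this device.

\textbf{1. The peaks.} Fix $\rho\in(2\gamma-p,\gamma)$, and let $r_i$ maximize $r^{-\rho}U(r)$ over $[s_i,\infty)$. Put $T_i=r_i^{2\gamma}/U(r_i)\to\infty$. For $\theta\ge1$,
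\be\label{peak}
T_i\bar\nu(\theta r_i)\le T_i(\theta r_i)^{-2\gamma}U(\theta r_i)\le\theta^{\rho-2\gamma}.
\ee
If $r_i=s_i$, then $T_i\bar\nu(r_i)\ge\lambda_0$. Otherwise the left derivative of $r^{-\rho}U(r)$ at $r_i$ is non-negative, which means that $T_i\nu(|z|\ge r_i)\ge\rho/(2\gamma)$.
Combining this with \eqref{peak}, we find $\theta_0>1$ and $c>0$ such that
\be\label{mass}
T_i\,\nu(r_i\le|z|\le\theta_0r_i)\ge c\qquad\text{for all }i.
\ee

\textbf{2. A limit with jumps.} Integrating $\cV(y+u_\infty)=(f_\infty\cdot\nabla_y)u_\infty$ along \eqref{ode}, we get
\be\label{Phi2}
\Phi(x,y)-y-u_\infty(x,y)=\int_0^{t_*}\big((f_\infty\cdot\nabla_y)u_\infty\big)(x_t,y_t)\,\di t=O(|x|^{2\gamma}).
\ee
Since $|u_\infty(x,y_0)|\ge c|x|^\gamma$, there is $\delta\in(0,1)$ such that $\Phi(r\sigma(x,y_0)\omega,y_0)\ne y_0$ for all $0<r\le\delta$ and all $x,\omega$.

Put $R_i=\theta_0r_i/\delta$ and $\e_i=R_i^{-\gamma}$. Then $\e_i^2T_i\le1/U(r_i)\to0$. By \eqref{peak}, the corresponding measures satisfy $M_{\e_i}(r\le1)\le1$ and $M_{\e_i}(r>N)\le CN^{\rho-\gamma}$ for $N\ge1$.
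So (H) holds along a subsequence. By \eqref{mass}, the limit $M$ charges $\{\delta/\theta_0\le r\le\delta\}$. Let $\bar Y$ be a limit point of $(\hat Y_{T_it})$, and pass to the corresponding subsequence.

By \eqref{G}, there is a non-negative $\phi\in C_c^\infty$ which vanishes near $y_0$ and satisfies $\cG\phi(y_0)>0$. Take a closed ball around $y_0$ on which $\phi=0$ and $\cG\phi>0$, and let $\tau$ be the minimum of $1$ and the exit time of $\bar Y$ from it.
If $\bar Y$ were a.s.\ continuous, we would get $0=\E\phi(\bar Y_\tau)=\E\int_0^\tau\cG\phi(\bar Y_s)\,\di s>0$. So $\bar Y$ is not a.s.\ continuous.

\textbf{3. Conclusion.} Suppose that $T'_\e$ is a diffusive time scale. Along a further subsequence, $T_i/T'_{\e_i}$ is bounded or tends to infinity. In the first case $(Y_{T_it})$ is tight in $C$, so $\bar Y$ is continuous, which is false.
In the second case, the tightness of $(\hat Y_{T_it})$ in $D$ and \eqref{close} give $Y_{T'_{\e_i}t}\to y_0$ in probability for every $t$. So there is a constant limit point on the scale $T'$, which is again a contradiction. \hfill$\square$

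\section{Proof of Theorem \ref{t:RV}}\label{s:RV}

By regular variation, $T\nu(R\,\cdot)\to\mu$ vaguely on $\bR^n\setminus\{0\}$, and $\e^jT\to0$. By Karamata's theorem,
\[
\limsup_{\e\to0}M_\e(r\le\delta)\le C\delta^{j\gamma-\alpha},\qquad\limsup_{\e\to0}M_\e(r>N)\le CN^{(j-1)\gamma-\alpha}.
\]
So (H) holds with $M=m_j\mu$, and \eqref{G} becomes \eqref{Gst}.

We turn to well-posedness. We first write the jump measure $\int\mu\circ\sigma(x,y)^{-1}\,\pi_y(\di x)$ as the image of $\mu$ under a map $z\mapsto\Xi(y,z)$. If $\sigma=\sigma(y)$, take $\Xi=\sigma(y)z$.
If $\vartheta$ is uniform, the jump measure has with respect to $\mu$ the density
\[
\mathsf d(\omega,y)=\int|\sigma(x,y)^{-1}\omega|^{-n-\alpha}\,|\det\sigma(x,y)|^{-1}\,\pi_y(\di x),\qquad\omega=z/|z|,
\]
and we take $\Xi=\mathsf d(\omega,y)^{1/\alpha}z$. The integrand is bounded in $S^0\subset S^q$, uniformly in $\omega$. So $\mathsf d$ is Lipschitz in $y$ by Theorem \ref{t:P}.
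In both cases $|\Xi|\asymp|z|$, and $\Xi$ is Lipschitz in $y$ with constant $C|z|$.

Put $\Delta(y,z)=\Phi(\Xi(y,z),y)-y$, and let $r_1$ be small. Then $\cG$ is the generator of an SDE driven by a Poisson measure with intensity $\mu$, with jumps $\Delta$, compensated for $|z|\le r_1$, and with the drift
\[
\int_{|z|\le r_1}\Delta\,\di\mu\quad(j=1),\qquad
\int_{|z|\le r_1}\big(\Delta-u_\infty(\Xi,y)\big)\di\mu-\int_{|z|>r_1}u_\infty(\Xi,y)\,\di\mu\quad(j=2).
\]
By Lemma \ref{l:lip}, for $|z|\le r_1$ the function $\Delta$ is Lipschitz in $y$ with constant $C|z|^\gamma$. If $j=2$, then $\Delta-u_\infty(\Xi,y)$ is Lipschitz in $y$ with constant $C|z|^{2\gamma}$.
Also $u_\infty(\Xi,y)$ is Lipschitz in $y$ with constant $C|z|^\gamma$ for all $z$, by Theorem \ref{t:P}.

Since $(j-1)\gamma<\alpha<j\gamma$, the drift is Lipschitz, and the coefficient of the small jumps is Lipschitz in $L^2(\mu)$. The other jumps occur at a finite rate. So the SDE has a unique strong solution.
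Every solution of the martingale problem is a weak solution of this SDE, by \cite{Kur11}. Hence the martingale problem is well posed. \hfill$\square$

\appendix

\section{Proofs of the auxiliary estimates}\label{a:aux}

\subsection{Proof of Lemma \ref{l:occ}}

Let $V(x)=\jb x^\ell\wedge(2L)^\ell$ and $|x|\le L$. By \eqref{near}, the truncation does not affect $V(x+\sigma z)$ for $|z|\le\varrho(x)$, and $V(x+\sigma z)\le C(|z|\wedge L)^\ell$ for the other $z$.
So by \textbf{A}$_{a,\kappa}$ and \eqref{noise} with $B=C\jb x^\ell$, the drift of $V(X)$ before $\varsigma_L$ is at most $-c\jb x^{\ell+\kappa-1}+CU_\ell(L)$. Since $V(X_{\varsigma_L})\ge L^\ell$, It\^o's formula gives \eqref{occ1}.

For \eqref{occ2} take $V_K(x)=\psi(|x|/K)V(x)$, with $\psi$ as in the proof of Proposition \ref{p:key}. For large $K_0$, the drift $a$ contributes at most $-c\jb x^{\ell+\kappa-1}\bI_{|x|\ge2K}$.
In \eqref{noise} we may take $B=0$ if $|x|\le K/2$, and $B=C\jb x^\ell$ otherwise. So the error there is at most $CK^{-\eta_0}\jb x^{\ell+\kappa-1}$, and its time integral is bounded by means of \eqref{occ1}.
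If $|z|>\varrho(x)$ and $V_K(x+\sigma z)\ne0$, then $|z|>cK$ by \eqref{near}. Finally, $V_K(x_0)=0$ and $V_K(X_{\varsigma_L})\ge L^\ell$. This gives \eqref{occ2}. \hfill$\square$

\subsection{Proof of Lemma \ref{l:irr}}

Choose $r_0\le1$ such that $k$ is bounded away from zero on $\{|z|\le2r_0\sup|\sigma^{-1}|\}$. Before $\theta_1$, the process $X$ coincides with the solution driven by the unmarked part of $Z$, which is independent of $\theta_1$.
The coefficients are bounded near $\mathcal D$, uniformly in $y$. So with probability at least $1/2$ this solution stays within $r_0$ of $x$ up to a time $t_0=t_0(\mathcal D)\in(0,1]$.
Given $X_{\theta_1-}$ in this ball, the density of $X_{\theta_1}$ is bounded below on $\{|x'-x|\le r_0\}$. This proves \eqref{minor}.

The frozen process depends continuously on $(x_0,y)$ in probability. By \eqref{KP} and the Krylov--Bogolyubov argument, an invariant law exists. Let $B$ be an open ball of radius at most $r_0/4$.
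Iterating \eqref{minor} along a chain of balls, we find that the resolvent measure $\int_0^\infty\mathrm e^{-t}\P(X_t\in\cdot)\,\di t$ from any initial point dominates a positive multiple of the resolvent measure from the uniform law on $B$.
Hence every invariant law has full support, and no two invariant laws are mutually singular. This implies uniqueness.

Thus $\pi_y$ is the limit of the mean occupation measures. Tightness of $\{\pi_y\}$ follows from \eqref{KP}, and continuity in $y$ follows from tightness and uniqueness. For the last assertion, let $L\to\infty$ in \eqref{occ2}, divide by $t$,
and let $t\to\infty$. \hfill$\square$

\subsection{Proof of Lemma \ref{l:avg}}

We use the block argument of \cite{Kha68}. For the system started at $(x,y)$ put
\[
\mathsf e(x,y,\e,S)=\frac1S\,\E\int_0^S\big(g(X_s,Y_s)-\bar g(Y_s)\big)\di s.
\]
For fixed $S$, this function is continuous in $(x,y,\e)$. By \eqref{occ1}, it tends to $0$ as $|y|\to\infty$, uniformly in $|x|\le K$ and $\e$. So its supremum over $|x|\le K$ and $y$ converges, as $\e\to0$, to the corresponding supremum for $\e=0$.

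The latter tends to $0$ as $S\to\infty$. Indeed, take $S_i\to\infty$, $|x_i|\le K$ and any $y_i$. The case $|y_i|\to\infty$ is trivial. If $y_i\to y$, the mean occupation measures are tight by \eqref{KP}, and their limit points are
invariant for the process frozen at $y$. So they converge to $\pi_y$.

Now cut $[0,Tt]$ into blocks of length $S$. On each block replace $\xi\bI_{\tau\le s<\tau'}$ by its value at the left end point. The total error is at most $CS/T$. Condition on the left end points $iS$, use the Markov property of $(X,Y)$,
and bound $\P(|X_{iS}|>K)$ by \eqref{KP}. It remains to let $T\to\infty$ and $\e\to0$, then $S\to\infty$, and then $K\to\infty$. \hfill$\square$

\section{It\^o's formula for the corrector}

\begin{lem}\label{l:ito}
Let \emph{\textbf{A}} and \emph{\textbf{B}} hold, and let $(X,Y)$ solve \eqref{sys}. For every $L$, the process
\[
\mathsf M_t=u(X_t,Y_t)+\int_0^t\big(f-\e(f\cdot\nabla_y)u\big)(X_s,Y_s)\,\di s
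\]
stopped at $\varsigma_L$ is a martingale.
\end{lem}

\begin{proof}
Let $Y^\delta_t=Y_{\delta\lfloor t/\delta\rfloor}$, and let $X^\delta$ solve the first equation in \eqref{sys} with $Y^\delta$ in place of $Y$. Between the grid points $X^\delta$ is a frozen process. So by Theorem \ref{t:P},
\[
\mathsf M^\delta_t=u(X^\delta_t,Y^\delta_t)+\int_0^tf(X^\delta_s,Y^\delta_s)\,\di s-\sum_{1\le i\le t/\delta}\big[u(X^\delta_{i\delta},Y_{i\delta})-u(X^\delta_{i\delta},Y_{(i-1)\delta})\big]
\]
is a local martingale. The coefficients are locally Lipschitz, so $X^\delta\to X$ locally uniformly in probability as $\delta\to0$. As $u\in C^1$ and $Y$ is absolutely continuous, $\mathsf M^\delta\to\mathsf M$ in the same sense.

Stop $\mathsf M^\delta$ at the minimum of $\varsigma_L$ and the exit time of $X^\delta$ from $\{|x|\le L+1\}$. The probability that the second time is smaller than $\varsigma_L\wedge t$ tends to zero. On $[0,t]$ the stopped processes are
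dominated by $C_{L,t}(1+\sup_{s\le t}|\Delta Z_s|^\gamma)$, which is integrable because $p>\gamma$. So they are martingales, and the martingale property passes to the limit.
\end{proof}

\section{Lipschitz bounds for the response map}

\begin{lem}\label{l:lip}
Let \emph{\textbf{A}} and \eqref{bunch} hold, and let $i\in\{1,2\}$. Let $g$ be homogeneous in $x$ of degree $i\gamma+\kappa-1$, and bounded and Lipschitz on $\bS\times\bR^d$. Put $\mathcal I(x,y)=\int_0^{t_*}g(x_t,y_t)\,\di t$ along \eqref{ode}.
Then, for small $|x|\ne0$, the function $\mathcal I$ is locally Lipschitz and $|x||\nabla_x\mathcal I|+|\nabla_y\mathcal I|\le C|x|^{i\gamma}$ a.e.
This applies to $\Phi-y$ with $i=1$. If \emph{\textbf{B}} holds and $\nabla_yu_\infty$ is Lipschitz on $\bS\times\bR^d$, it applies by \eqref{Phi2} to $\Phi-y-u_\infty$ with $i=2$.
\end{lem}

\begin{proof}
Let $(v_t,w_t)$ be the derivative of the flow \eqref{ode} in a direction with $|v_0|\le|x|$ and $|w_0|\le1$. Put $\mathsf p_t=|x_t|^{\gamma-1}|v_t|$. By \eqref{bunch},
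\[
\dot{\mathsf p}_t\le-\beta'|x_t|^{\kappa-1}\mathsf p_t+C|x_t|^q|w_t|,\qquad|\dot w_t|\le C\big(|x_t|^{\kappa-1}\mathsf p_t+|x_t|^q|w_t|\big).
\]
Recall that $\int_0^{t_*}|x_t|^q\,\di t\le C|x|^\gamma$. Integrating the first inequality and inserting the result in the second one, we get for small $|x|$
\[
\sup_t|w_t|\le2,\qquad\sup_t\mathsf p_t+\int_0^{t_*}|x_t|^{\kappa-1}\mathsf p_t\,\di t\le C|x|^\gamma.
\]
For $\delta<|x|$, let $t_\delta$ be the time at which $|x_t|=\delta$. By transversality, it is a $C^1$ function of the initial data, with derivative at most $C\delta^{-\kappa}|v_{t_\delta}|$. Hence the derivative of
$\int_0^{t_\delta}g(x_t,y_t)\,\di t$ is bounded by
\[
C\int_0^{t_\delta}|x_t|^{(i-1)\gamma}\big(|x_t|^{\kappa-1}\mathsf p_t+|x_t|^q|w_t|\big)\di t+C\delta^{(i-1)\gamma}\mathsf p_{t_\delta}\le C|x|^{i\gamma}.
\]
It remains to let $\delta\to0$.
\end{proof}

\end{document}
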